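\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{R}\{t\}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}

\keywords{totally positive matrix, bounded ratio, $M$-concave, tropicalization, Puiseux series, Tarski's principle, cut cone}
\subjclass[2020]{15B48, 15A45, 14T15, 68Q17}

\begin{document}
\title{Discrete concavity and bounded ratios of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fallat and Johnson asked for a description of the ratios of products of minors that are bounded on totally positive matrices. We show that there is no efficiently verifiable description unless NP $=$ coNP. Boundedness is coNP-complete for matrices with three rows, and also for ratios of principal minors of square matrices. Unconditionally, every linear programming description of the cone of bounded ratios has exponential size. We also complete the list of Grassmannians for which the factorization conjecture of Fallat, Gekhtman and Johnson holds: they are those of finite cluster type. Some of the proofs pass to a field of generalized Puiseux series.
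\end{abstract}
\maketitle

\section{Introduction and Main Results}
A real matrix is \emph{totally positive} if all its minors are positive. The inequalities of Hadamard, Fischer and Koteljanskii compare two products of minors of such a matrix. Fallat and Johnson \cite{FJ} posed the problem of describing all ratios of products of minors that are bounded on totally positive matrices; see also the introduction of \cite{GGS}. For a product of two minors divided by a product of two minors there is a simple combinatorial criterion, due to Fallat, Gekhtman and Johnson \cite{FGJ} for principal minors and to Skandera \cite{Sk} in general. Soskin and Gekhtman \cite{SG} proved that the bounded ratios form a polyhedral cone, and the generators are known for matrices with two rows and for a few small sizes \cite{GGS}.

In this paper we answer the problem in the negative, in the sense of computational complexity. The obstruction appears as soon as there are three rows, and for square matrices it persists when only principal minors are allowed, see Theorems \ref{Main1}, \ref{Main2} and \ref{Main4}. In Sections \ref{Primitive} and \ref{Principal} we follow Br\"and\'en \cite{Br} in using Tarski's principle to move inequalities between the reals and a field of Puiseux series.

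Call a $k\times n$ matrix $X$ over an ordered field \emph{positive} if all its maximal minors are positive. We write $[I]$ for the minor with column set $I$, the columns being taken in increasing order. There is a signed antidiagonal matrix $J$ of determinant one such that the maximal minors of $(M\,|\,J)$ are the minors of $M$, including the empty one, see \cite{BF,Po}. Thus positive $k\times n$ matrices are, up to row operations, the same as totally positive $k\times(n-k)$ matrices. A \emph{ratio} is an expression
$$
R=\prod_I [I]^{c_I},\qquad c_I\in\mathbb{Z},
$$
and it is \emph{bounded} if it is bounded from above on real positive matrices. Allowing real exponents we get the convex cone $\BB(k,n)$ of all $(c_I)$ for which $R$ is bounded.

If $|D|=k-2$ and $a<b<c<d$ lie outside $D$, then
\begin{equation}\label{plucker}
[Dac][Dbd]=[Dab][Dcd]+[Dad][Dbc].
\end{equation}
Hence the \emph{primitive ratios}
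$$
\frac{[D,i,j+1]\,[D,i+1,j]}{[D,i,j]\,[D,i+1,j+1]}
$$
are at most $1$. Here $i,i+1,j,j+1$ are distinct modulo $n$ and lie outside $D$. It was conjectured in \cite{FGJ} (see \cite{BF,SG}) that the following always holds.
\begin{itemize}
\item[(F):] Every bounded ratio is a product of primitive ratios.
\end{itemize}
\begin{theorem}[Gekhtman--Greenberg--Soskin \cite{GGS}, Soskin--Gekhtman \cite{SG}]\label{known}
Property {\rm (F)} holds for $k=2$ and for $(k,n)=(3,6),(3,7),(3,8)$. It fails for $(k,n)=(4,8)$.
\end{theorem}
In particular, for $k=2$ boundedness can be decided in polynomial time by linear programming. Theorem \ref{known} leaves room for a longer list of generators, or for another combinatorial criterion, when $k\geq 3$. Our first result rules out every criterion with short certificates, unless NP $=$ coNP. A ratio is given as input by listing the sets $I$ with $c_I\neq0$ and their exponents.
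\begin{theorem}\label{Main1}
Deciding whether a ratio is bounded is coNP-complete, both for each fixed $k\geq3$ and when $k$ is part of the input. It remains coNP-hard if the exponents are written in unary and it is promised that the ratio is either unbounded or at most $1$.
\end{theorem}
So it is also coNP-hard to decide whether a given inequality between two products of minors holds for all totally positive matrices with three rows. The second result needs no hypothesis from complexity theory.
\begin{theorem}\label{Main2}
There is a constant $\kappa>0$ such that the following holds whenever $k\geq 3$ and $n-k$ is sufficiently large. A polyhedron that projects onto $\BB(k,n)$ has at least $2^{\kappa(n-k)}$ facets. A linear matrix inequality whose solution set projects onto $\BB(k,n)$ has size at least $2^{\kappa(n-k)^{2/13}}$.
\end{theorem}
Both theorems are proved in Section \ref{Proofs} by relating $\BB(3,n)$ to the cut cone. Huang, Huh, Soskin and Wang \cite{HHSW} earlier found the cut cone in the corresponding problem for entries of Lorentzian matrices. In Section \ref{Primitive} we decide the cases of (F) that are not covered by Theorem \ref{known}.
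\begin{theorem}\label{Main3}
Let $2\leq k\leq n-2$. Then {\rm (F)} holds if and only if $(k-2)(n-k-2)<4$.
\end{theorem}
This is the condition for the Grassmannian to be of finite cluster type. In Section \ref{Principal} we turn to principal minors, which is the original setting of \cite{FGJ} and requires a different argument.
\begin{theorem}\label{Main4}
Deciding whether a ratio of products of principal minors is bounded on square totally positive matrices is coNP-complete.
\end{theorem}

As in \cite{Br}, let $\PR$ be the real closed field of generalized Puiseux series, ordered so that $t$ exceeds every real number. The \emph{valuation} $\nu$ of a nonzero series is its largest exponent. For positive $a,b$ we have $\nu(a+b)=\max(\nu(a),\nu(b))$. \emph{Tarski's principle} says that a first order sentence about ordered fields, with real constants, holds in $\RR$ if and only if it holds in $\PR$. For a matrix over $\PR$ the function $I\mapsto\nu([I])$ is $M$-concave \cite[Example 5]{Br}. If the matrix is positive, then \eqref{plucker} also tells which exchange attains the maximum in the local exchange axiom. These functions make up the positive tropical Grassmannian of Speyer and Williams \cite{SW}.

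Our last preliminary is the link between these functions and boundedness. It is a special case of a theorem of Baldi and Kummer \cite{BK}. Recall from \cite{Pi} that $G_q=(q^{(i-j)^2})_{i,j}$ is totally positive for $0<q<1$. If $X$ has rank $k$ and nonnegative maximal minors, then $XG_q$ is positive by the Cauchy--Binet formula, and $XG_q\to X$ as $q\to0$. Write $\nu(R)=\sum_I c_I\nu([I])$.
\begin{lemma}\label{tarski}
{\rm (a)} A ratio $R$ is bounded if and only if $\nu(R)\leq0$ for all positive matrices over $\PR$.

{\rm (b)} Let $X$ be a matrix of Laurent polynomials in $t$ with nonnegative maximal minors, such that those occurring in $R$ are nonzero. If $\nu(R)>0$ at $X$, then $R$ is unbounded. Here real exponents are allowed.
\end{lemma}
\begin{proof}
(a) A bound $R\leq C$ with $C\in\RR$ transfers to $\PR$ and gives $\nu(R)\leq 0$. If $R$ is unbounded, transfer the sentence ``for every $C$ there is a positive matrix with $R>C$'' and take $C=t$.

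(b) For large real $t$ the matrix $X$ is a limit of positive matrices, and $R(X)\to\infty$ as $t\to\infty$.
\end{proof}

\section{Proofs of Theorem \ref{Main1} and Theorem \ref{Main2}}\label{Proofs}
The columns of a positive $3\times n$ matrix may be viewed as the vertices of a convex polygon. Single out three columns $A,B,C$, and let $x,y,z$ be columns with $A<x<B<y<C<z$. Define
$$
\xi(x)=\frac{[AxC]}{[xBC]},\qquad \eta(y)=\frac{[ABy]}{[AyC]},\qquad \zeta(z)=\frac{[BCz]}{[ABz]},\qquad \rho=\xi(x)\eta(y)\zeta(z),
$$
$$
\Phi=\frac{[xyz][ABC]^2}{[xBC][AyC][ABz]},\qquad
E=\frac{[xyC][Ayz][xBz][ABC]^3}{\big([xBC][AyC][ABz]\big)^2},\qquad U=\frac{\Phi^2}{\rho}.
$$
When $x,y,z$ lie on the sides of the triangle $ABC$ we have $E=1$ and $\Phi=1+\rho$, which is the determinantal form of Menelaus' theorem. In general $E$ controls the error.
\begin{lemma}\label{menelaus}
For every positive matrix, $E\geq1$ and $1+\rho\leq\Phi\leq(1+\rho)E$. Consequently, over $\RR$, we have $U\geq4$ and
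$$
|\log\rho|\leq\log U\leq|\log\rho|+\log4+2\log E.
$$
\end{lemma}
\begin{proof}
The ratios $\rho,\Phi,E$ are invariant under row operations and positive scaling of columns. Since $[AxB]$, $[ByC]$ and $[ACz]$ are positive, we may assume that $A,B,C$ are the standard basis vectors and that
$$
x=(1,\xi,-\varepsilon),\qquad y=(-\delta,1,\eta),\qquad z=(\zeta,-\gamma,1),
$$
with all six parameters positive. Then
$$
\Phi=1+\rho+\xi\delta+\eta\gamma+\zeta\varepsilon-\varepsilon\delta\gamma,\qquad E=(1+\xi\delta)(1+\eta\gamma)(1+\zeta\varepsilon).
$$
This gives $E\geq 1$ and the upper bound for $\Phi$. The lower bound follows from $[xBy]=\eta-\varepsilon\delta>0$. Finally, $(1+\rho)^2/\rho$ is at least $4$ and lies between $\max(\rho,1/\rho)$ and $4\max(\rho,1/\rho)$.
\end{proof}

Fix $m\geq2$. We use $n=6m+2$ columns, namely $A,B,C$ and those in the following table. For $u\in\{0,1\}^m$ each of the latter is given a \emph{height}.
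$$
\begin{array}{l|l|l}
\text{position}&\text{columns}&\text{heights}\\ \hline
\text{between $A$ and $B$}& x_i\ (1\leq i\leq m),\quad b,\quad b'& 4i+u_i,\quad 2,\quad 6\\
\text{between $B$ and $C$}& y_j\ (1\leq j\leq m),\quad a_l\ (2\leq l<2m)& 4j-u_j,\quad 4l-2\\
\text{after $C$}& z_l\ (2\leq l\leq 2m)& -4l
\end{array}
$$
Within each of the three groups the columns are ordered by increasing height. This order does not depend on $u$. For $i\leq j$ let $\rho_{ij},E_{ij},U_{ij}$ be the ratios attached to the triple $(x_i,y_j,z_{i+j})$. Let $\TT$ be the set of triples
$$
(x_j,y_j,z_{2j})\quad(1\leq j\leq m),\qquad (b,a_l,z_l),\ (b',a_l,z_{l+1})\quad(2\leq l<2m),
$$
and put
$$
W=\prod_{i<j}E_{ij}^2\prod_{T\in\TT}U_T .
$$
The \emph{cut cone} $\mathrm{Cut}_m$ is generated by the vectors $(|u_i-u_j|)_{i<j}$ with $u\in\{0,1\}^m$. It contains these vectors for all $u\in\RR^m$, as one sees by integrating over the level sets of $u$. Its polar $\mathrm{Cut}_m^\circ$ consists of the $c$ with $\sum_{i<j}c_{ij}|u_i-u_j|\leq0$ for all $u$.
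\begin{proposition}\label{cut}
For real numbers $c_{ij}$ and $N$ let $R_{c,N}=W^{-N}\prod_{i<j}U_{ij}^{c_{ij}}$.
\begin{enumerate}
\item If $c\notin\mathrm{Cut}_m^\circ$, then $R_{c,N}$ is unbounded for every $N$.
\item If $c\in\mathrm{Cut}_m^\circ$ and $N\geq2\sum|c_{ij}|$, then $R_{c,N}\leq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $u\in\{0,1\}^m$ and let $A,B,C$ be the standard basis vectors. Represent a column of height $h$ in the first, second or third group by
\begin{equation}\label{sides}
(1,t^h,0),\qquad(0,1,t^h),\qquad(t^h,0,1),
\end{equation}
respectively. Up to positive scaling these points are listed in order around the boundary of a triangle, so all maximal minors are nonnegative. The minors occurring in $R_{c,N}$ are nonzero. For each triple $E=1$, and $\nu(U)$ is the absolute value of the sum of the three heights. Hence $\nu(W)=0$ and $\nu(R_{c,N})=\sum c_{ij}|u_i-u_j|$. Now apply Lemma \ref{tarski}(b).

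(2) Given a real positive matrix, set
$$
d=\log\xi(b')-\log\xi(b),\qquad u_i=\log\xi(x_i)-i\,d.
$$
Since $\log\rho(b',a_l,z_{l+1})-\log\rho(b,a_l,z_l)=d+\log\zeta(z_{l+1})-\log\zeta(z_l)$, we have for $i<j$
$$
\log\rho_{ij}=u_i-u_j+\log\rho_{jj}-\sum_{l=i+j}^{2j-1}\big(\log\rho(b',a_l,z_{l+1})-\log\rho(b,a_l,z_l)\big).
$$
The triples on the right are distinct members of $\TT$. By Lemma \ref{menelaus},
$$
\big|\log U_{ij}-|u_i-u_j|\big|\leq\log4+2\log E_{ij}+\sum_{T\in\TT}\log U_T\leq2\log W.
$$
Therefore $\log R_{c,N}\leq\sum c_{ij}|u_i-u_j|\leq0$.
\end{proof}

\begin{remark}\label{lift}
A ratio for $3\times n_0$ matrices gives a ratio for $k\times n$ matrices, $n\geq n_0+k-3$, if the last $k-3$ columns are added to every index set. The supremum is unchanged. Indeed, row operations of determinant one turn these columns into the last $k-3$ standard basis vectors, and then the upper left $3\times n_0$ block is positive and has the required minors. Conversely, any positive block, completed by these columns and by zeros, is a limit of positive matrices.
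\end{remark}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $G$ be a graph with $e$ edges and let $0\leq K\leq e$. Add two vertices $s,s'$, write $d_{ij}=|u_i-u_j|$, and define $c$ by
$$
\sum_{i<j}c_{ij}d_{ij}=\sum_{ij\in E(G)}d_{ij}-Kd_{ss'}-e\sum_{i\in V(G)}(d_{is}+d_{is'}-d_{ss'}).
$$
Let $u$ be a zero-one vector. If $u_s=u_{s'}$ this expression is nonpositive, and otherwise it is the size of the cut of $G$ defined by $u$, minus $K$. So $c\in\mathrm{Cut}_m^\circ$ if and only if no cut of $G$ has more than $K$ edges, which is coNP-hard to decide. The hardness statements now follow from Proposition \ref{cut} and Remark \ref{lift}.

It remains to certify unboundedness. If $\sum c_I\neq0$, then $R$ is unbounded by scaling. Otherwise $R$ is a ratio of minors of a totally positive matrix. Such matrices are parametrized by positive edge weights $\exp(\omega_f)$ on a fixed acyclic planar network with $O(n^2)$ edges, and each minor is the sum of the weights of the corresponding families of vertex disjoint paths \cite{FZ,Po}. Let $\mu_I(\omega)$ be the largest total $\omega$-weight of such a family. The logarithm of the minor differs from $\mu_I(\omega)$ by $O(n^2)$. So, as in \cite{SG}, $R$ is unbounded if and only if $\sum c_I\mu_I(\omega)\geq1$ for some $\omega$.

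Once a maximizing family is fixed for each $I$, this condition and the maximality of the families form a system of linear inequalities, each of polynomial size. If the system is solvable, it has a rational solution of polynomial size, however many inequalities there are \cite[Chapter 10]{Sc}. This solution is the certificate, since $\mu_I(\omega)$ can be computed by a minimum cost flow algorithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take the largest $m$ with $6m+k-1\leq n$. The exponent vector of $R_{c,N}$ is linear in $(c,N)$. By Proposition \ref{cut} and Remark \ref{lift}, $\mathrm{Cut}_m^\circ$ is therefore a projection of a linear preimage of $\BB(k,n)$. So a linear or semidefinite description of $\BB(k,n)$ with auxiliary variables gives one of the same size for $\mathrm{Cut}_m^\circ$. By duality we get one for $\mathrm{Cut}_m$, with the size increased by at most a constant, see \cite{GPT}.

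The cone $\mathrm{Cut}_m$ is linearly isomorphic to the cone generated by the matrices $vv^{\mathsf T}$, $v\in\{0,1\}^{m-1}$, see \cite{DL}. Its section by the equations $Y_{11}=1$ and $Y_{1i}=Y_{ii}$ is a copy of the correlation polytope $\mathrm{conv}\{vv^{\mathsf T}:v\in\{0,1\}^{m-2}\}$. Linear descriptions of this polytope need at least $(3/2)^{m-2}$ inequalities \cite{FMPTW,KW}, and semidefinite ones need size $2^{\Omega(m^{2/13})}$ \cite{LRS}.
\end{proof}

\section{Factorization into Primitive Ratios}\label{Primitive}
The next example comes from a multiplicative relation among cross-ratios, of the kind used in bracket proofs of Pappus' theorem \cite{RG}.
\begin{proposition}\label{nine}
For $(k,n)=(3,9)$ there is a bounded ratio which is not a product of nonnegative real powers of primitive ratios.
\end{proposition}
\begin{proof}
Let
$$
\alpha_0=\frac{[345][157]}{[135][457]},\qquad\beta_0=\frac{[135][179]}{[139][157]},\qquad\gamma_0=\frac{[345][467]}{[346][457]},
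$$
and obtain $\alpha_i,\beta_i,\gamma_i$, $i=1,2$, by adding $3i$ to all indices modulo $9$. The sets $179$ and $467$ are shifts of each other, and so are $139$ and $346$. Hence
\begin{equation}\label{pappus}
\alpha_0\alpha_1\alpha_2\beta_0\beta_1\beta_2=\gamma_0\gamma_1\gamma_2 .
\end{equation}
Put $h(a)=(1+a)^2/a$. By \eqref{plucker} we have $\gamma_i\leq1$ and
$$
h(\alpha_0)=\frac{[145]^2[357]^2}{[135][457][157][345]},\qquad h(\beta_0)=\frac{[137]^2[159]^2}{[135][179][139][157]}.
$$
Thus
$$
R=\frac{\gamma_0\gamma_1\gamma_2\,h(\alpha_0)}{h(\alpha_1)h(\alpha_2)h(\beta_0)h(\beta_1)h(\beta_2)}
$$
is a ratio, and $[357]$ has exponent $2$ in it. We have $h(1/a)=h(a)$, $h(ab)\leq h(a)h(b)$, and $\gamma h(\gamma a)\leq h(a)$ for $\gamma\leq1$. So \eqref{pappus} gives $R\leq1$.

Let $X_0$ be the matrix whose columns $1,2,3$, then $4,5,6$, then $7,8,9$ are the vectors of the three kinds in \eqref{sides}, in each case with heights $-1,0,1$. By Tarski's principle $X=X_0G_q$ with $q=t^{-100}$ is positive over $\PR$. The nonzero minors of $X_0$ keep their valuations, while $\nu([456])<-90$. The minors $[345],[157],[179],[467]$ have valuation $0$, the minors $[135],[139],[346]$ have valuation $1$, and $\nu([457])=-1$. So $\alpha_0,\beta_0,\gamma_0$ have valuation $0$. By the cyclic symmetry of $X_0$ so do their shifts, and $\nu(R)=0$.

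Primitive ratios have nonpositive valuation. Hence only those of valuation $0$ at $X$ can occur in a factorization of $R$. The primitive ratios with $[357]$ in the numerator are
$$
\frac{[357][267]}{[257][367]},\qquad\frac{[357][258]}{[257][358]},\qquad\frac{[357][348]}{[347][358]},\qquad\frac{[357][456]}{[356][457]}.
$$
The first three have valuation $-1$, and the last has valuation less than $-90$. So none of them can occur, although $[357]$ has positive exponent in $R$.
\end{proof}

\begin{lemma}\label{down}
If {\rm (F)} holds for $(k,n+1)$, then it holds for $(k,n)$.
\end{lemma}
\begin{proof}
Let $R$ be a bounded ratio for $(k,n)$, and factor it into primitive ratios for $(k,n+1)$. To a positive matrix with columns $v_1,\ldots,v_n$ append
$$
v_{n+1}=\sum_{r=0}^{k-1}(-\varepsilon)^rv_{n-r}.
$$
If $p$ is the largest element of $\{1,\ldots,n\}\setminus I$, then $[I,n+1]=\varepsilon^{n-p}\big([I,p]+O(\varepsilon)\big)$. So the new matrix is positive for small $\varepsilon>0$. Since $R$ does not depend on $\varepsilon$ and all factors are at most $1$, no factor tends to $0$ with $\varepsilon$. It suffices to show that the limit of each factor is a product of primitive ratios for $(k,n)$.

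Consider a factor given by $D,i,j$, and let $p$ now be the largest element of $\{1,\ldots,n\}\setminus D$. If $n+1$ does not occur there is nothing to prove. Otherwise, up to exchanging $i$ and $j$, there are three cases.
\begin{enumerate}
\item If $i=n$, the limit is $1$.
\item If $n+1\in D$, the limit is $1$ when $p\in\{i+1,j+1\}$. Otherwise it is the primitive ratio obtained by replacing $n+1$ with $p$.
\item If $i=n+1$, then $p>j+1$, because for $p=j+1$ the factor tends to $0$. Let $\Gamma=D\cup\{p,1\}$, and for $r\in\{p,p+1,\ldots,n,1\}$ let $\sigma_r=[\Gamma\setminus r,j+1]/[\Gamma\setminus r,j]$. The limit is $\sigma_1/\sigma_p$. This is the product of the primitive ratios $\sigma_{r+1}/\sigma_r$, $p\leq r\leq n$, with indices modulo $n$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Taking the orthogonal complement of the row space and changing the sign of every other column identifies the positive matrices for $(k,n)$ and $(n-k,n)$, up to row operations. It replaces index sets by their complements and preserves primitive ratios. So (F) is symmetric in $k$ and $n-k$, and by Lemma \ref{down} its failure persists when either is increased. If $(k-2)(n-k-2)\geq4$, then $(k,n-k)$ is coordinatewise at least one of $(3,6)$, $(4,4)$, $(6,3)$, so (F) fails by Proposition \ref{nine} and Theorem \ref{known}. In the remaining cases it holds by Theorem \ref{known} and symmetry.
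\end{proof}

\section{Principal Minors}\label{Principal}
Valuations of principal minors need not be $M$-concave, so we work with two weaker properties. Let $M$ be a totally positive $2n\times2n$ matrix over $\PR$. For $x\in\{0,1\}^n$ let $I(x)=\{2i-1+x_i:1\leq i\leq n\}$, let $M(x)$ be the principal minor indexed by $I(x)$, and put $w(x)=\nu(M(x))$.
\begin{lemma}\label{super}
The function $w$ is supermodular: $w(x\vee y)+w(x\wedge y)\geq w(x)+w(y)$.
\end{lemma}
\begin{proof}
Let $g(x,y)$ be the valuation of the minor with rows $I(x)$ and columns $I(y)$. Every mixed second difference of $g$ on $\{0,1\}^{2n}$ is nonnegative. For two row coordinates or two column coordinates this follows from \eqref{plucker}. For one of each it follows from the Desnanot--Jacobi identity, since the two rows involved are adjacent and so are the two columns. Hence $g$ is supermodular, and so is its restriction to the diagonal.
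\end{proof}

Split the $n$ coordinates into consecutive \emph{blocks}, and from now on write $x_i$ for the part of $x$ in block $i$. Let $w_i^0(s)$ and $w_i^1(s)$ be the values of $w$ at the vectors that equal $s$ on block $i$ and are $0$, respectively $1$, elsewhere. Define
\begin{align*}
\ell^0(x)&=w(\mathbf0)+\sum_i\big(w_i^0(x_i)-w(\mathbf0)\big),& \pi&=2w-\ell^0-\ell^1,\\
\ell^1(x)&=w(\mathbf1)+\sum_i\big(w_i^1(x_i)-w(\mathbf1)\big),& f_i(s)&=w_i^1(s)-w_i^0(s)-w_i^1(\mathbf0)+w_i^0(\mathbf0).
\end{align*}
Each $\pi(x)$ and $f_i(s)$ is the valuation of a ratio of principal minors with equally many factors above and below. Lemma \ref{super} gives $f_i\geq0$ and $w\geq\ell^0,\ell^1$. Hence $\pi\geq|\ell^1-\ell^0|$, and for all $x,y$
\begin{equation}\label{penalty}
\Big|\sum_if_i(x_i)-\sum_if_i(y_i)\Big|\leq\pi(x)+\pi(y).
\end{equation}
This lets us impose linear equations on the $f_i$. The next lemma supplies a nonlinear constraint. Its proof is the usual bound on the dimension of a tropical variety, compare \cite{BG}.
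\begin{lemma}\label{dimension}
There is a finite union $\Sigma$ of linear spaces of functions on $\{0,1\}^{26}$, each of dimension at most $5408$, which contains $f_i$ for every $n$, every $M$ and every block $i$ of size $26$.
\end{lemma}
\begin{proof}
Take the Schur complements of $M$ with respect to the indices chosen outside the block in $w_i^0$ and in $w_i^1$, and restrict them to the $52$ indices of the block. Then $f_i(s)=\nu(\varphi_s)$, where the $\varphi_s$ are fixed ratios of principal minors of these two matrices. They are rational functions of $2\cdot52^2=5408$ variables, so any $5409$ of them satisfy a polynomial relation over $\RR$. Fix one relation for each such set. When it is evaluated, two of its monomials must have the same valuation. Thus any $5409$ values of $f_i$ satisfy a nontrivial linear equation taken from a fixed finite list. Choosing one equation for each set of $5409$ values defines a linear space of dimension at most $5408$, and there are finitely many choices.
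\end{proof}

Write the points of $\{0,1\}^{26}$ as pairs $(s',s'')$ of points of $\{0,1\}^{13}$. Let $S$ range over the $r=8191$ nonempty subsets of $\{1,\ldots,13\}$, and put
$$
v_S(s',s'')=a_S\prod_{j\in S}s'_j+b_S\prod_{j\in S}s''_j .
$$
We can fix positive integers $a_S,b_S$ so that
\begin{equation}\label{avoid}
\sum_S\tau_Sv_S\notin\Sigma\quad\text{whenever all }\tau_S>0.
\end{equation}
Indeed, the $2r$ monomials are linearly independent. Map each member of $\Sigma$ that is a combination of them with positive coefficients to the $r$ quotients of corresponding coefficients. The image is semialgebraic of dimension at most $5408<r$, and we choose $(b_S/a_S)_S$ outside it.

We also need a supply of matrices. Let $\FF$ be the smallest class of positive real functions on cubes $\{0,1\}^n$, $n\geq 1$, that contains the functions $x\mapsto\alpha^x$ of one variable, $\alpha\geq1$, and is closed under the operations
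$$
F\mapsto\lambda F\quad(\lambda>0),\qquad F\mapsto1+F,\qquad(F,G)\mapsto F(x)G(y).
$$
In the last operation the variables $x$ precede the variables $y$. The proof below uses the familiar series and parallel operations for planar networks.
\begin{lemma}\label{realize}
If $F\in\FF$, then $F^2$ is a limit of positive multiples of functions $x\mapsto M(x)$ with $M$ real and totally positive.
\end{lemma}
\begin{proof}
We first construct a matrix with $n+1$ rows, columns $p,1,\ldots,2n,q$ in this order, and nonnegative maximal minors, such that $[p,I(x)]=F(x)$ and $[I(x),q]=1$. For $\alpha^x$ take the columns $(1,0),(1,1),(1,\alpha),(0,1)$. For $\lambda F$ scale $p$. For $1+F$ replace $p$ by $p+(-1)^nq$; this adds $[I,q]$ to $[p,I]$ when $q\notin I$, and changes no other maximal minor.

For a product take matrices for the two factors, with end columns $p_1,q_1$ and $p_2,q_2$. By row operations of determinant one, make $q_1$ the last and $p_2$ the first standard basis vector. Delete these two columns. Place the first matrix in the upper left and the second in the lower right corner, overlapping in one row, and fill in zeros. Every nonzero maximal minor is then block triangular, and equals $[I_1][p_2,I_2]$ or $[I_1,q_1][I_2]$, where $I_1,I_2$ are the columns taken from the two parts. The required properties follow.

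Now make $p$ the first standard basis vector, and delete the first row and the columns $p,q$. This gives an $n\times2n$ matrix $X$ with nonnegative maximal minors and $[I(x)]=F(x)$. Approximate the $n\times3n$ matrix $(X\,|\,0)$ by a positive one, and bring that to the form $(Y\,|\,J)$ by row operations. Then $Y$ is totally positive, and up to a common positive factor its maximal minors approximate those of $X$. All minors of $Y^{\mathsf T}Y$ are nonnegative, and its principal minors of order $n$ are the squares of the maximal minors of $Y$. By Whitney's density theorem \cite{Pi}, it is a limit of totally positive matrices.
\end{proof}

An instance of \emph{label cover} over a finite alphabet $\Lambda$ is a directed graph with a map $\psi_{uv}:\Lambda\to\Lambda$ on each edge $uv$. A labeling of the vertices satisfies $uv$ if $\psi_{uv}$ maps the label of $u$ to the label of $v$.
\begin{theorem}[Arora \emph{et al.} \cite{ALMSS}, Raz \cite{Ra}]\label{pcp}
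For every $\epsilon>0$ there is an alphabet $\Lambda$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where every labeling satisfies less than a fraction $\epsilon$ of them.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main4}]
The problem is in coNP by Theorem \ref{Main1}. Fix $\Lambda$ as in Theorem \ref{pcp} for $\epsilon=1/r^2$. Given an instance, consider its standard linear relaxation in nonnegative unknowns $\tau$ and $\tau_{u,a}$:
\begin{equation}\label{lp}
\sum_{a\in\Lambda}\tau_{u,a}=\tau,\qquad\sum_{a:\,\psi_{uv}(a)=b}\tau_{u,a}=\tau_{v,b},
\end{equation}
for all vertices $u$, edges $uv$ and labels $b$. For every vertex $u$ and every family of $r$ distinct labels $a(S)$, introduce a block $i$ of size $26$ and the equations
\begin{equation}\label{link}
f_i(s)=\sum_Sv_S(s)\,\tau_{u,a(S)},\qquad s\in\{0,1\}^{26}.
\end{equation}

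We encode this system as follows. Represent each unknown by $\max_S(a_S+b_S)$ blocks of size one, called its \emph{copies}. The value of a copy $j$ is $f_j(1)$, and the unknown is identified with the value of its first copy. Add equations saying that all copies of an unknown have the same value. Using distinct copies for the multiplicities, each equation \eqref{link} takes the form
\begin{equation}\label{normal}
f_i(s)=\sum_{j\in K}f_j(1),
\end{equation}
where $K$ is a set of copies and $i$ is not a copy. Each remaining equation equates two sums of values of copies. Replace it by two equations \eqref{normal} with the same left side $f_i(1)$, where $i$ is a new block of size one. Finally add two \emph{spare} blocks of size one that occur in no equation, and count one of them among the copies.

Let $x^0$ be $1$ on the copies and $0$ elsewhere. For an equation $e$ of the form \eqref{normal}, obtain $x^e$ from $x^0$ by setting block $i$ to $s$ and the blocks in $K$ to $0$. Put $P=\pi(x^0)+\sum_e\pi(x^e)$. By \eqref{penalty}, every equation \eqref{normal} holds with an error of at most $P$. Let $R$ be the ratio of principal minors given by
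$$
\nu(R)=\tau-NP,
$$
where $N$ is a large integer depending only on $\Lambda$, $\Sigma$ and the $v_S$. It can be written down in polynomial time. We show that $R$ is unbounded for instances of the first kind in Theorem \ref{pcp}, and bounded for those of the second kind.

Suppose that some labeling satisfies all edges. Let $\tau=1$, and let $\tau_{u,a}$ be $1$ if $a$ is the label of $u$ and $0$ otherwise. This extends to an exact solution $(g_i)$ of the equations \eqref{normal}, with $g_i(\mathbf 0)=0$. On a block of size $26$ the function $g_i$ is zero or one of the $v_S$. On the spare blocks let $g_i(s)=Hs$, where the integer $H$ exceeds all values of the other $g_i$. Put $\ell(x)=\sum_i\big(g_i(x_i)-g_i(x^0_i)\big)$. Since
$$
\nu\Big(1+t^{-a(|S|-1)}\prod_{j\in S}t^{as_j}\Big)=a\prod_{j\in S}s_j\qquad(a>0),
$$
each $g_i$ is the valuation of a function $F_i$ whose values are Laurent polynomials in $t$, and which lies in $\FF$ for real $t\geq1$. The function
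$$
F(x)=1+t^{\ell(\mathbf0)}\prod_iF_i(x_i)
$$
then also lies in $\FF$, and $\nu(F)=\max(0,\ell)$. Because of the spare blocks, $\ell\leq0$ at vectors that are $0$ outside one block, and $\ell\geq0$ at vectors that are $1$ outside one block. So for $w=\nu(F^2)$ we get $\ell^0=0$, $\ell^1=2\ell$, $f_i=2g_i$ and $\pi=2|\ell|$. Hence $P=0$, and $R$ has valuation $2$ when $F(x)^2$ is substituted for $M(x)$. Letting $t\to\infty$, we conclude from Lemma \ref{realize} that $R$ is unbounded.

Conversely, suppose that $R$ is unbounded. By Lemma \ref{tarski}(a) there is a totally positive matrix over $\PR$ with $\tau>NP\geq0$. Divide all the $f_i$ by $\tau$. Then \eqref{lp} and \eqref{link} hold with $\tau=1$ and with errors $O(1/N)$, where the implied constant is independent of the instance. Let
$$
\delta=\frac1{4|\Lambda|},\qquad L_u=\{a\in\Lambda:\tau_{u,a}\geq\delta\}.
$$
By \eqref{avoid}, the compact set $\{\sum_S\tau_Sv_S:\delta\leq\tau_S\leq2\}$ has positive distance from $\Sigma$. So if $N$ is large, \eqref{link} and Lemma \ref{dimension} force $|L_u|<r$ for all $u$. By \eqref{lp}, each $u$ has a label $a$ with $\tau_{u,a}\geq2\delta$, and then $\psi_{uv}(a)\in L_v$ for every edge $uv$. A labeling chosen uniformly from the lists $L_u$ therefore satisfies each edge with probability at least $1/r^2$. Thus the instance is not of the second kind.
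\end{proof}

\begin{remark}
The minors in this reduction have order growing with the instance. We do not know whether Theorem \ref{Main4} remains true for principal minors of bounded order.
\end{remark}

\end{document}
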